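\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rk}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Area}{\operatorname{Area}}

\title[$J$-holomorphic curves with arbitrary boundary]{Structure of $J$-holomorphic curves with arbitrary boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $J$-holomorphic disk which is continuous up to the boundary decomposes into at most countably many simple disks. No boundary condition or energy bound is needed, and there is a version in every genus. For curves with corners on a Lagrangian immersion, the decomposition is finite whenever the self-intersection locus is locally connected. This covers clean, isolated and real-analytic self-intersections, and an example shows that the hypothesis cannot be dropped. In real dimension at least four, every curve with boundary on an arbitrary Lagrangian immersion covers a simple curve once either $J$ or the immersion is generically perturbed.
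\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
A non-constant $J$-holomorphic map from a closed connected surface is a branched cover of a simple curve \cite[Proposition 2.5.1]{MS12}. A disk, by contrast, can run over one part of its image more often than over another. Kwon--Oh \cite{KO00} and Lazzarini \cite{La00,La11} found what replaces the factorization when the boundary lies on an embedded Lagrangian. In Lazzarini's form, the disk is cut along a graph, its \emph{frame}, into finitely many covers of simple disks. This is a basic tool for transversality, for instance in \cite{BC09}.

Perrier \cite[Theorem 1]{Pe18} extended the decomposition to disks with corners on a Lagrangian immersion whose only multiple points are transverse double points. We know of no result for more general immersions. His proof uses the asymptotic expansion of Robbin and Salamon \cite{RS01} at the corners, which requires transversality.

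We show that the decomposition itself needs no boundary condition. The geometry of the boundary matters for the finiteness of the number of pieces.

\subsection{Main theorems}
Manifolds and almost complex structures are smooth, and the target $M$ carries an auxiliary Riemannian metric. We write $S^\circ$ for the interior of a bordered surface $S$, and $\D$ for the closed unit disk.

\begin{defi}
Let $S$ be a compact connected Riemann surface with non-empty boundary. A \emph{curve} in an almost complex manifold $(M,J)$ is a non-constant continuous map $u:S\to M$ which is $J$-holomorphic on $S^\circ$. It is \emph{simple} if only countably many pairs of distinct points of $S^\circ$ have the same image.
\end{defi}

If $u(\partial S)$ lies in finitely many totally real submanifolds, then almost every point $z$ of a simple curve satisfies $du_z\neq0$ and $u^{-1}(u(z))=\{z\}$, by Lemma \ref{lem:local} below. So the curve is simple in the sense of \cite{La11,Pe18}.

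\begin{Theo}\label{thm:main}
Let $u:S\to M$ be a curve in an almost complex manifold. There is a canonical, at most countable, family of simple curves $v_k:S_k\to M$, called the \emph{pieces} of $u$, and there are integers $m_k\geqslant1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $v_k(\partial S_k)\subset u(\partial S)$ and $\im(u)=u(\partial S)\cup\bigcup_k\im(v_k)$.
\item The first Betti numbers and the genera satisfy $b_1(S_k)\leqslant b_1(S)$ and $\sum_k g(S_k)\leqslant g(S)$. In particular, the pieces of a disk are disks.
\item Every neighborhood of $u(\partial S)$ contains all but finitely many $\im(v_k)$. If $K\subset M$ is any set containing $u(\partial S)$ and all but finitely many $\im(v_k)$, then
\[ [u]=\sum_k m_k[v_k]\quad\text{in }H_2(M,K;\Z). \]
\item If $u(\partial S)$ lies in a countable union of totally real submanifolds, then $\bigcup_k\im(v_k)$ is dense in $\im(u)$ and $\Area(u)=\sum_k m_k\Area(v_k)$.
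\end{enumerate}
\end{Theo}

Now let $(M^{2n},\omega)$ be symplectic, let $J$ be $\omega$-tame, and let $\iota:L\to M$ be a Lagrangian immersion of a closed manifold. Put
\[ R=\{(p,p')\in L\times L:\iota(p)=\iota(p')\}. \]
A \emph{branch} is the image of an open subset of $L$ on which $\iota$ is an embedding.

\begin{defi}
A \emph{curve with corners on $\iota$} is a curve of finite area such that $\partial S$ is a finite union of closed arcs, each mapped into a branch.
\end{defi}

Equivalently, the area is finite and $u|_{\partial S}$ lifts continuously to $L$ off a finite set. Such a curve is smooth up to the boundary away from the endpoints of the arcs \cite{IS10}. This is therefore the notion used in \cite{Pe18}, with the absence of corners allowed.

\begin{Theo}\label{thm:finite}
Assume that $R$ is locally connected. Then a curve $u$ with corners on $\iota$ has finitely many pieces $v_1,\dots,v_N$. They are simple curves with corners on $\iota$, they are disks if $u$ is a disk, and
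\[ \im(u)=\bigcup_{k=1}^N\im(v_k),\qquad [u]=\sum_{k=1}^N m_k[v_k]\ \text{ in }H_2(M,\iota(L);\Z). \]
On the other hand, for every $n\geqslant1$ there are a Lagrangian immersion of a torus in $\C^n$ and a smooth holomorphic disk with boundary on it for which no finite family of simple disks satisfies these two identities.
\end{Theo}

The hypothesis holds in each of the following cases, with any number of branches through a point:
\begin{itemize}
\item $\iota$ has finitely many multiple points, however degenerate;
\item $\iota$ has clean self-intersections, so that $R$ is a manifold;
\item $\iota$ is real analytic ($\omega$ and $J$ need only be smooth).
\end{itemize}
Perrier's theorem is the first case for transverse double points. We do not claim that local connectedness is necessary for finiteness.

\subsection{Applications}
For an embedded Lagrangian and generic $J$, every disk covers a simple disk. This is due to Lazzarini \cite[Theorem B]{La11} for $n\geqslant3$ and to Zehmisch \cite{Ze15} for $n=2$. Perrier \cite[Corollary 1]{Pe18} treats transverse double points for $n\geqslant3$. These proofs count dimensions of moduli spaces. We deduce a more general statement from a local phenomenon.

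Call $J$ \emph{non-reflecting} for $\iota$ if $w^{-1}(\iota(L))$ is discrete for every non-constant $J$-holomorphic map $w:\D^\circ\to M$.

\begin{Theo}\label{thm:generic}
Let $n\geqslant2$, and let $\iota$ be any Lagrangian immersion of a closed manifold.
\begin{enumerate}[label=(\roman*)]
\item The non-reflecting structures are residual in the space of compatible almost complex structures, and in the space of tame ones.
\item Fix a tame $J$ and a compact neighborhood $\mathcal N$ of $\iota(L)$. For a residual set of Hamiltonians $H$ supported in $[0,1]\times\mathcal N$, the structure $J$ is non-reflecting for $\psi_H\circ\iota$, where $\psi_H$ is the time-one map.
\end{enumerate}
\end{Theo}

All these spaces carry the topology of smooth convergence on compact sets. In (ii), $J$ may be integrable.

\begin{coro}\label{cor:cover}
Let $J$ be non-reflecting for $\iota$. Every curve $u:S\to M$ with $u(\partial S)\subset\iota(L)$ has exactly one piece $u':S'\to M$, and $u=u'\circ p$ for a holomorphic branched cover $p:S\to S'$ which restricts to a covering $\partial S\to\partial S'$. If $u$ is a disk, or a curve with corners on $\iota$, then so is $u'$.
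\end{coro}

There is no hypothesis here on the self-intersections, the genus, the energy or the number of corners. The restriction $n\geqslant2$ is needed, since for $n=1$ a curve meets $\iota(L)$ along arcs as soon as it crosses it.

\subsection{Outline of the proofs}
As for closed curves, we identify points at which $u$ traces the same germ. This gives a Riemann surface $X$. We complete $X$, so that the boundary of $u$ has an image $G$ in the completion. The pieces are the components of $X\setminus G$, and the preimage of $G$ is Lazzarini's frame. A transfer argument bounds the topology of the pieces. The crosscut method of Carath\'eodory (see \cite[Chapter 2]{Po92}) gives their continuity at the boundary. None of this requires the frame to be a graph.

For Theorem \ref{thm:finite}, Sard's theorem and Stokes' formula rule out small disks with corners. This forces the frame to be a finite graph, once we know that critical points do not accumulate at corners. We prove the latter by weighted estimates in the manner of Agmon and Nirenberg \cite{AN63}. For the finer analysis available at clean intersections, see \cite{CEL10,Sc16}.

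Theorem \ref{thm:generic} adapts the classical Baire argument showing that a generic smooth function is nowhere analytic. Perturbing the Lagrangian instead of $J$ is an idea that goes back to Oh \cite{Oh96}, who used it for Fredholm transversality.

\subsection{Outline of the paper}
Sections \ref{sec:frame}, \ref{sec:corners} and \ref{sec:generic} prove Theorems \ref{thm:main}, \ref{thm:finite} and \ref{thm:generic} respectively. Corollary \ref{cor:cover} is proved at the end.

\section{The frame of a curve}\label{sec:frame}

Throughout this section $u:S\to M$ is an arbitrary curve. We fix a conformal metric on $S$. A \emph{continuum} is a non-empty compact connected set.

\subsection{Local properties}
We use two standard facts; see \cite{MW95}, \cite[Section 2.4 and Appendix E]{MS12} and \cite[Chapter 2]{We16}.
\begin{enumerate}[label=(L\arabic*)]
\item A non-constant $J$-holomorphic map on a connected surface without boundary has discrete fibers and a discrete critical set. Near each point it equals $w\circ\kappa$, where $\kappa$ is a non-constant holomorphic function and $w$ is an injective $J$-holomorphic disk.
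\item Let $w_1,w_2$ be injective $J$-holomorphic disks with $w_1(0)=w_2(0)$. Either their germs at $0$ differ by a biholomorphism fixing $0$, or $(0,0)$ is an isolated solution of $w_1(z_1)=w_2(z_2)$.
\end{enumerate}

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$ there is $\delta>0$ such that each connected set $E\subset S$ with $\diam u(E)<\delta$ has diameter less than $\eps$.
\item If $T\subset M$ is totally real, then $u^{-1}(T)$ has measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, a Hausdorff limit gives a continuum, not a point, on which $u$ is constant. By (L1) it lies in $\partial S$, so $u$ is constant on a boundary arc. Take coordinates $\xi\in\C^n$ centered at this value, with $J(0)=i$. By Chirka's lemma \cite[Lemma 1.4]{IR04}, the function $\log|\xi|+A|\xi|$ is $J$-plurisubharmonic near $0$ for some $A>0$. On a half-disk resting on the arc, its composition with $u$ is subharmonic, is bounded above, and tends to $-\infty$ along the arc. It is therefore identically $-\infty$, contradicting (L1).

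At a Lebesgue density point of $u^{-1}(T)\cap S^\circ$, the image of $du$ is tangent to $T$. This image is a complex subspace, so it is zero. Critical points are countable, and (ii) follows.
\end{proof}

\subsection{The surface traced by a curve}
For $z\in S^\circ$, let $q(z)$ be the germ of the injective disk $w$ of (L1) at the point $\kappa(z)$, up to biholomorphic reparametrization. It is well defined by (L2). Let $X$ be the set of these germs, and let $v:X\to M$ send a germ to its base point.

Sending a point to the germ of $w$ at that point gives holomorphic charts on $X$. By (L2), $X$ is Hausdorff, and the pairs $x\neq x'$ with $v(x)=v(x')$ form a discrete subset of $X\times X$. The map $q:S^\circ\to X$ is holomorphic, open and onto. Thus $X$ is a connected Riemann surface, and $v$ is $J$-holomorphic, locally injective, and identifies only countably many pairs of points.

Give $X$ the distance of Mazurkiewicz type
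\[ d(x,x')=\inf\{\diam v(c):c\text{ is a path in $X$ from $x$ to }x'\}. \]
If $B$ is a compact coordinate disk around $x$ on which $v$ is injective, then the $d$-ball about $x$ of radius $\operatorname{dist}(v(x),v(\partial B))>0$ lies in $B$. Hence $d$ is a metric inducing the topology of $X$, and $X$ is open in its completion $\hX$.

The map $v$ is $1$-Lipschitz. The map $q$ is uniformly continuous, because nearby points of $S^\circ$ are joined by short paths in $S^\circ$. So both maps extend continuously, and $u$ is the composition
\[ S\xrightarrow{\ q\ }\hX\xrightarrow{\ v\ }M. \]
Here $q$ is onto, $\hX$ is compact and connected, and $q(S^\circ)=X$.

\begin{defi}
Put $G=q(\partial S)$. The \emph{frame} of $u$ is $\W=q^{-1}(G)$.
\end{defi}

The set $G$ contains $\hX\setminus X$. It is compact and locally connected, as a continuous image of $\partial S$. By Lemma \ref{lem:local}(i), it has no isolated point.

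Let $U_k$ be the components of the open subset $\hX\setminus G$ of $X$. There are at most countably many. The map $q^{-1}(U_k)\to U_k$ is proper and holomorphic, and we let $m_k\geqslant1$ be its degree.

\subsection{The complement of the frame}

\begin{prop}\label{prop:topology}
We have $b_1(U_k)\leqslant b_1(S)$ and $\sum_k g(U_k)\leqslant g(S)$.
\end{prop}

\begin{proof}
By Poincar\'e duality, the first inequality follows if $q^*:H^1_c(U_k;\R)\to H^1_c(S^\circ;\R)$ is injective. Let $\alpha$ be a closed $1$-form with compact support in $U_k$, extended by zero to $X$. Suppose that $q^*\alpha=dh$ with $h\in C_c^\infty(S^\circ)$.

Pushing forward as currents gives $d(q_*h)=q_*q^*\alpha=m_k\alpha$ on $X$. So $\alpha=df$ for a smooth function $f$ on $X$. Since $S^\circ$ is connected, we can add a constant to $f$ so that $f\circ q=h$. Then $f$ has compact support in $X$.

A point of $G\cap X$ is a limit of points $q(z_\nu)$ with $z_\nu\in S^\circ$ tending to $\partial S$, so $f$ vanishes there. As $df=0$ near $G\cap X$, the function $f$ vanishes near $G\cap X$. Hence $f|_{U_k}$ has compact support, and $[\alpha]=0$.

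For $\alpha=\sum\alpha_k$ and $\beta=\sum\beta_k$ in $\bigoplus_kH^1_c(U_k;\R)$ we have
\[ \int_Sq^*\alpha\wedge q^*\beta=\sum_km_k\int_{U_k}\alpha_k\wedge\beta_k . \]
Comparing the ranks of the intersection forms gives the second inequality.
\end{proof}

\begin{prop}\label{prop:extension}
For each $k$ there are a compact bordered Riemann surface $S_k$ and a continuous map $\phi_k:(S_k,\partial S_k)\to(\hX,G)$ which maps $S_k^\circ$ biholomorphically onto $U_k$.
\end{prop}

\begin{proof}
Write $U=U_k$ and $m=m_k$. The surface $U$ is not compact, since $\hX$ is connected and $G\neq\emptyset$. By Proposition \ref{prop:topology} it has finite type, so each of its ends is conformally an annulus or a punctured disk. Thus there is a biholomorphism $\phi:\Sigma^\circ\setminus P\to U$, where $\Sigma$ is a compact Riemann surface, possibly with boundary, and $P\subset\Sigma^\circ$ is finite. We show that $P$ is empty and that $\phi$ has a limit at each point of $\partial\Sigma$. Such limits lie in $\overline U\setminus U\subset G$, and they define the required continuous extension.

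Fix $\zeta\in P\cup\partial\Sigma$ and a disk or half-disk coordinate centered at $\zeta$. Let $c_r\subset U$ be the image of the circle, or open half-circle, of small radius $r$. It cuts $U$ into two connected open sets: $W_r$ on the side of $\zeta$, and $W_r'$. The diameter of $W'_r$ is bounded below.

For all but countably many $r$, the set $c_r$ contains no critical value of $q$. Let $\ell(r)$ be the total length of $q^{-1}(c_r)$. The Cauchy--Schwarz inequality, applied to the $m$ local inverses of $q$, gives
\[ \int\ell(r)^2\,\frac{dr}{r}\leqslant2\pi m\Area(S)<\infty . \]
Choose such radii $r_\nu\to0$ with $\ell(r_\nu)\to0$, and write $c_\nu,W_\nu,W'_\nu$ for the corresponding sets. Let $\tilde c_\nu$ be a component of $q^{-1}(c_\nu)$. After passing to a subsequence, $\tilde c_\nu$ shrinks to a point $z_*\in S$, and $c_\nu$ shrinks to $x_*=q(z_*)$.

Each side of $\tilde c_\nu$ lies in a component of $q^{-1}(W_\nu\cup W'_\nu)$. By properness, this component maps onto $W_\nu$ or $W'_\nu$. If its diameter tends to zero, then it maps onto $W_\nu$ for large $\nu$, and $\diam W_\nu\to0$. In that case $\phi$ has a limit at $\zeta$.

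\emph{First case: $\zeta\in P$.} The Jordan curve $\tilde c_\nu$ bounds a small closed disk $\Delta_\nu\subset S^\circ$, which contains one of the components just described. So $\phi$ has a limit at $\zeta$, and this limit lies in $q(\Delta_\nu)\subset X$. Then $\phi$ extends holomorphically over $\zeta$, and $\phi(\zeta)$ is an isolated point of $G$. This is impossible, so $P=\emptyset$.

\emph{Second case: $\zeta\in\partial\Sigma$.} The open arc $\tilde c_\nu$ has finite length, so it has endpoints, and their images lie in $G$. Since $G$ is locally connected, there are continua $E_\nu\subset G$ with $\diam E_\nu\to0$ which contain $x_*$ and both endpoints of $c_\nu$.

We use the following planar fact. Let $E\subset\C$ be a continuum, and let $c\subset\C\setminus E$ be an open arc with both endpoints in $E$. Then one side of $c$ lies in a bounded component of $\C\setminus(E\cup c)$. Indeed, the components of $\C P^1\setminus E$ are simply connected, and a crosscut separates a simply connected domain. The bounded component lies in the convex hull of $E\cup c$.

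If $x_*\in X$, apply this to $E_\nu$ and $c_\nu$ in a chart at $x_*$. One of $W_\nu,W'_\nu$ lies in the small bounded component, so $\diam W_\nu\to0$.

If $x_*\notin X$, then $z_*\in\partial S$. Let $\tilde E$ be the component of $q^{-1}(E_\nu)$ containing an endpoint of $\tilde c_\nu$. Its diameter tends to zero by Lemma \ref{lem:local}(i). We claim that it meets $\partial S$. Otherwise it lies in a compact, relatively open subset $N$ of $q^{-1}(E_\nu)$ with $N\subset S^\circ$. Since $q$ is open on $S^\circ$, the set $q(N)$ is open and closed in $E_\nu$. Then $x_*\in q(N)\subset X$, a contradiction.

The sets $\tilde E$ for the two endpoints, joined by a short arc of $\partial S$, form a small continuum in $\W$. Apply the planar fact to it and to $\tilde c_\nu$, in a half-disk chart at $z_*$. One of the components of $q^{-1}(W_\nu\cup W'_\nu)$ adjacent to $\tilde c_\nu$ is small, and again $\diam W_\nu\to0$.
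\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $v_k=v\circ\phi_k$. These curves are simple by the properties of $v$. Statement (i) holds because $\hX=G\cup\bigcup U_k$ and $v(G)=u(\partial S)$. Statement (ii) is Proposition \ref{prop:topology}.

If $O$ is an open neighborhood of $u(\partial S)$, then $v^{-1}(M\setminus O)$ is a compact subset of $\bigcup U_k$. It meets only finitely many $U_k$, which proves the first part of (iii).

Given $K$, let $F$ be the finite set of indices with $\im(v_k)\not\subset K$, and put $G_F=\hX\setminus\bigcup_{k\in F}U_k$. By compactness, $\hX$ is the space obtained by attaching the surfaces $S_k$, $k\in F$, to $G_F$ along the maps $\phi_k|_{\partial S_k}$. By excision, $H_2(\hX,G_F)$ is free on the classes $(\phi_k)_*[S_k]$, $k\in F$. The coefficients of a class are its local degrees at points of the $U_k$. Hence
\[ q_*[S]=\sum_{k\in F}m_k(\phi_k)_*[S_k]. \]
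Since $v(G_F)\subset K$, applying $v_*$ proves (iii).

Under the hypothesis of (iv), the frame has measure zero by Lemma \ref{lem:local}(ii). So $\bigcup q^{-1}(U_k)$ is dense and has full measure in $S$, which gives both assertions. \qed

\begin{rk}
For a disk, (iii) also holds in homotopy. For $k\in F$, choose a small disk in $U_k$ which is evenly covered by $q$, and stretch it radially over the whole cell $S_k$. This homotopes $u$, relative to the boundary, to a map which is a copy of $v_k$ on each of $m_k$ disjoint subdisks and which sends the rest into $K$. So in $\pi_2(M,K)$ the class of $u$ is a product of $\pi_1(K)$-translates of the $[v_k]$, with exactly $m_k$ factors for each $k\in F$.
\end{rk}

\section{Curves with corners}\label{sec:corners}

We return to a Lagrangian immersion $\iota$ and a tame $J$. Let $u$ be a curve with corners on $\iota$, and let $Z\subset\partial S$ be the finite set of endpoints of its boundary arcs.

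\subsection{Behavior at a degenerate corner}
This subsection makes no assumption on $R$.

\begin{lemma}\label{lem:linear}
Let $\Lambda_0,\Lambda_1\subset\C^n$ be totally real subspaces of dimension $n$. Let $\eta:[0,\infty)\times[0,1]\to\C^n$ be smooth and bounded, with $\eta(s,j)\in\Lambda_j$ for $j=0,1$ and
\[ |\partial_s\eta+i\partial_t\eta|\leqslant\eps(s)|\eta|,\qquad\lim_{s\to\infty}\eps(s)=0. \]
Then, for large $s$, either $\eta$ vanishes identically or it has no zero.
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the antilinear involution fixing $\Lambda_j$. Extend $\eta$ to $|t|\leqslant1$ by $\eta(s,-t)=\sigma_0\eta(s,t)$, so that $\eta(s,1)=\sigma_1\sigma_0\eta(s,-1)$. Write $\sigma_1\sigma_0=e^{2iA}$, where the eigenvalues of the complex matrix $A$ have real part in $[0,\pi)$. Then $\theta=e^{-itA}\eta$ is locally Lipschitz on the cylinder $[0,\infty)\times\R/2\Z$, and
\[ |D\theta|\leqslant C\eps(s)|\theta|,\qquad D=\partial_s+i\partial_t-A. \]

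Let $\mathcal S$ be the discrete set of numbers $\operatorname{Re}\lambda+l\pi$, with $\lambda$ an eigenvalue of $A$ and $l\in\Z$. For $\mu\notin\mathcal S$ and compactly supported $\vartheta$, the Fourier transform gives
\[ \|e^{-\mu s}\vartheta\|_{L^2}\leqslant C_\mu\|e^{-\mu s}D\vartheta\|_{L^2},\qquad C_\mu=\sup_{\tau\in\R,\ l\in\Z}\|(\mu+i\tau-l\pi-A)^{-1}\|<\infty . \]
Let $N_\mu(a)$ be the integral of $e^{-2\mu s}|\theta|^2$ over $a\leqslant s\leqslant a+1$. Apply the estimate to $\chi\theta$, where the cutoff $\chi(s)$ equals $1$ on $[a+1,b]$ and is supported in $[a,b+1]$. Absorbing the term containing $\eps$, we obtain
\begin{equation}\label{eq:three}
\sum_{a<c<b}N_\mu(c)\leqslant C'_\mu\big(N_\mu(a)+N_\mu(b)\big)\qquad\text{for integers }a_\mu\leqslant a<b .
\end{equation}
The constants $C'_\mu$ and $a_\mu$ depend only on $\mu$ modulo $\pi$.

If $\sum_cN_\mu(c)$ converges, letting $b\to\infty$ gives
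\begin{equation}\label{eq:forward}
\sum_{c>a}N_\mu(c)\leqslant C'_\mu N_\mu(a)\qquad\text{for }a\geqslant a_\mu .
\end{equation}
If it diverges, then \eqref{eq:three} shows that $N_\mu(b)\to\infty$ and that
\begin{equation}\label{eq:backward}
\sum_{a_\mu<c<b}N_\mu(c)\leqslant2C'_\mu N_\mu(b)\qquad\text{for large }b.
\end{equation}

The series converges for $\mu>0$. Suppose that it converges for all $\mu$. Let $\mu\to-\infty$ in a fixed class modulo $\pi$, with $a=a_\mu$. By \eqref{eq:forward}, $\int_{s\geqslant a+2}|\theta|^2\leqslant C'_\mu e^{2\mu}N_0(a)\to0$. This is the first alternative.

Otherwise there are $\mu_-<\mu_+$ outside $\mathcal S$ such that the series diverges for $\mu_-$, converges for $\mu_+$, and $(\mu_-,\mu_+)$ contains at most one point of $\mathcal S$. Suppose that $\theta$ has a zero in $b_\nu\leqslant s\leqslant b_\nu+1$ for integers $b_\nu\to\infty$. Since $N_{\mu_-}(b_\nu)\to\infty$, we can define
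\[ \theta_\nu(s,t)=N_0(b_\nu)^{-1/2}\,\theta(s+b_\nu,t). \]
By \eqref{eq:forward} and \eqref{eq:backward}, these maps are locally bounded in $L^2$. The differential inequality and interior elliptic estimates then bound them locally in $W^{1,p}$ for all $p<\infty$. So a subsequence converges locally uniformly to a solution $\theta_\infty\not\equiv0$ of $D\theta_\infty=0$ on the whole cylinder. This solution has a zero. Moreover $e^{-\mu_+s}\theta_\infty$ is square integrable on $s\geqslant0$, and $e^{-\mu_-s}\theta_\infty$ is square integrable on $s\leqslant0$.

Expand $\theta_\infty=\sum_le^{il\pi t}e^{s(A+l\pi)}w_l$. The integrability conditions force $w_l$ to lie in the sum of the generalized eigenspaces of $A$ with $\operatorname{Re}\lambda+l\pi\in(\mu_-,\mu_+)$. As $\operatorname{Re}\lambda\in[0,\pi)$, only one $w_l$ is non-zero. But then $\theta_\infty$ has no zero, a contradiction.
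\end{proof}

\begin{prop}\label{prop:corner}
Every fiber of $u$ is finite, and $u$ has finitely many critical points in $S\setminus Z$.
\end{prop}

\begin{proof}
By (L1) and compactness, it suffices to show that $u\neq u(\zeta)$ and $du\neq0$ in a punctured neighborhood of each $\zeta\in\partial S$. Use a strip-like end $[0,\infty)\times[0,1]$ at $\zeta$, and a chart of $M$ centered at $u(\zeta)$ with $J(0)=i$. Then $u(s,j)$ lies in a branch $L_j$, for $j=0,1$. Put $\Lambda_j=T_0L_j$. As $s\to\infty$, we have $u\to0$ by continuity. We also have $du\to0$, by finiteness of the area and the mean value inequality \cite[Lemma 4.3.1]{MS12}.

Choose local diffeomorphisms $\Psi_j$ fixing $0$, with $d\Psi_j(0)=\mathrm{Id}$ and $\Psi_j(L_j)\subset\Lambda_j$. Put $\eta=(1-t)\Psi_0(u)+t\Psi_1(u)$. Then $|\eta|$ is comparable to $|u|$, and the equation $\partial_su+J(u)\partial_tu=0$ gives
\[ |\partial_s\eta+i\partial_t\eta|\leqslant C(|du|+|u|)\,|u| . \]
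Lemma \ref{lem:linear} and (L1) show that $u\neq0$ for large $s$.

Next choose complex linear isomorphisms $\Phi_j(y):(\C^n,J(y))\to(\C^n,i)$, smooth in $y$ near $0$, with $\Phi_j(0)=\mathrm{Id}$ and $\Phi_j(y)T_yL_j=\Lambda_j$ for $y\in L_j$. They are obtained by complexifying a frame of $TL_j$ extended to a neighborhood of $0$. The vector $\xi=\partial_su$ satisfies $\partial_s\xi+J(u)\partial_t\xi=-(dJ(u)\xi)\partial_tu$. Hence $\eta=\big((1-t)\Phi_0(u)+t\Phi_1(u)\big)\xi$ satisfies
\[ |\partial_s\eta+i\partial_t\eta|\leqslant C(|du|+|u|)\,|\eta| \]
and $\eta(s,j)\in\Lambda_j$. Lemma \ref{lem:linear} and (L1) show that $\partial_su\neq0$ for large $s$.
\end{proof}

\subsection{There are no small disks}

\begin{lemma}\label{lem:small}
If $R$ is locally connected, there is $\eps_0>0$ such that every disk with corners on $\iota$ has image of diameter at least $\eps_0$.
\end{lemma}

\begin{proof}
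By compactness, it suffices to find around each $x\in\iota(L)$ a ball containing no such disk. Let $\iota^{-1}(x)=\{p_1,\dots,p_r\}$. Choose small disjoint open disks $O_j\ni p_j$, and put $L_j=\iota(O_j)$.

Write $\omega=d\lambda$ near $x$. Since $L_j$ is Lagrangian, there is a smooth function $H_j$ near $x$ with $H_j(x)=0$ and $dH_j=\lambda$ on $TM|_{L_j}$. Every point of $L_j\cap L_l$ is then a critical point of $H_j-H_l$. By Sard's theorem, $H_j-H_l$ is constant on connected subsets of $L_j\cap L_l$. This intersection is homeomorphic to the open subset $R\cap(O_j\times O_l)$ of $R$, so it is locally connected. Hence there is a ball $B$ around $x$ such that $\iota^{-1}(B)\subset\bigcup O_j$ and $H_j=H_l$ on $L_j\cap L_l\cap B$ for all $j,l$.

Let $w$ be a disk with corners and image in $B$. Each of its boundary arcs maps into some $L_j$. Since the area is finite, we can cut off the corners along half-circles whose images have length tending to zero. In the limit, Stokes' formula expresses $\int w^*\omega$ as the sum of the increments of the functions $H_j$ along the boundary arcs. The values match at the corners, so the sum is zero. This is impossible, because $J$ is tame and $w$ is not constant.
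\end{proof}

\subsection{The frame is a finite graph}
Call an embedded closed arc in $S$ \emph{admissible} if $u$ maps it into a branch.

\begin{prop}\label{prop:graph}
If $R$ is locally connected, then $\W$ is a finite graph with admissible edges and no isolated vertex.
\end{prop}

\begin{proof}
There is $\delta>0$ with the following property.
\begin{itemize}
\item[($*$)] No Jordan curve in $S$ of diameter less than $\delta$ is a finite union of admissible arcs.
\end{itemize}
Indeed, such a curve bounds a small Jordan domain in $S^\circ$. Composing $u$ with its Riemann map gives a disk with corners which contradicts Lemma \ref{lem:small}.

\emph{Step 1: lifts of the boundary.} Let $Z'$ be the union of $Z$ and the critical set of $u$ in $S\setminus Z$. By Proposition \ref{prop:corner}, the set $V=u^{-1}(u(Z'))$ is finite. So $\partial S\setminus V$ is a finite union of open intervals. On each of them $u$ is an immersion, and the closure of each is mapped into a branch.

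Suppose that $t\in\partial S\setminus V$ and $z\in S^\circ$ satisfy $q(z)=q(t)$. Then $z\notin V$, so $q$ is a local homeomorphism at $z$. There is therefore a unique maximal open interval $I\subset\partial S\setminus V$ containing $t$ with a continuous map $\sigma:I\to S^\circ$ such that $\sigma(t)=z$ and $q\circ\sigma=q|_I$. We call $\sigma$ a \emph{lift}.

A lift is locally injective and avoids $V$. It extends continuously to $\overline I$, because its cluster set at either end is a connected subset of a finite fiber. By maximality, its end values lie in $\partial S\cup V$. Every point of $\W\setminus(\partial S\cup V)$ lies on a lift.

A locally injective path which is not injective contains a simple loop. Moreover, the end values of a lift are not attained in its interior. Thus ($*$) shows that $\sigma$ is injective on each closed subinterval of $\overline I$ whose image has diameter less than $\delta$. In particular, $\sigma(\overline I)$ is a finite union of admissible arcs.

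\emph{Step 2: there are finitely many lifts.} Distinct lifts defined at $t$ have distinct values there, so only finitely many lifts are defined at any given $t$. Hence only finitely many have a domain longer than a given positive number. By Lemma \ref{lem:local}(i), only finitely many have diameter larger than a given positive number.

If a lift ends at $z\in V\cap S^\circ$, the corresponding endpoint $t_0$ of its domain lies in $V$. For given $z$, $t_0$ and side of $t_0$, the number of such lifts is at most the local degree of $q$ at $z$. So only finitely many lifts have an end in $S^\circ$.

If there were infinitely many lifts, there would thus be arbitrarily small ones with both ends on $\partial S$. Closing one up with a short arc of $\partial S$ would contradict ($*$).

\emph{Step 3: the union is a graph.} The frame has no isolated point, because $G$ has none and $q$ is open on $S^\circ$. By Steps 1 and 2, it is a finite union of admissible arcs. We add these arcs one at a time.

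Let $Y$ be a finite graph with admissible edges, and let $A$ be an admissible arc. Suppose that $A\setminus Y$ has infinitely many components. Then there are arbitrarily small ones with both endpoints on $Y$. These endpoints are joined by a small arc in $Y$, made of finitely many subarcs of edges, and this contradicts ($*$). So $A\setminus Y$ has finitely many components, and $Y\cup A$ is again a finite graph with admissible edges.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:finite}]
By Proposition \ref{prop:graph}, $S\setminus\W$ has finitely many components. So there are finitely many pieces. Theorem \ref{thm:main}, with $K=\iota(L)$, gives the two identities, the assertion on disks and the finiteness of the areas.

It remains to check the boundary condition of $v_k$. Let $\Omega$ be a component of $q^{-1}(U_k)$. Cut $S$ along the graph $\W$ and uniformize $\Omega$. By Carath\'eodory's theorem, we obtain a compact bordered Riemann surface $\Sigma$ and a continuous map $\psi:\Sigma\to\overline\Omega$ which is biholomorphic from $\Sigma^\circ$ to $\Omega$. Moreover, $\partial\Sigma$ is a finite union of arcs mapped onto edges of $\W$.

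The map $\phi_k^{-1}\circ q\circ\psi:\Sigma^\circ\to S_k^\circ$ is proper and holomorphic. By Schwarz reflection it extends to a holomorphic map $p:\Sigma\to S_k$ which is a covering on the boundaries. Since $v_k\circ p=u\circ\psi$ and the edges are admissible, $\partial S_k$ is a finite union of closed arcs which $v_k$ maps into branches.
\end{proof}

\subsection{A disk with no finite decomposition}
The following example proves the second part of Theorem \ref{thm:finite}.

\begin{Ex}
Let $f:[-1,1]\to(-1,1)$ be smooth, negative at $\pm1$, and such that $\{f>0\}$ has infinitely many components. Consider the region
\[ \{x+iy:|x|\leqslant1,\ 0<y<2\pi+f(x)\}. \]
Complete it to a smoothly bounded Jordan domain $Q$ by adding two caps whose closures lie in $\{|x|\geqslant1,\ 0\leqslant y<2\pi\}$. Let $L=\partial Q$ and $\iota=\exp|_L$. Let $u$ be the composition of a Riemann map $\D\to\overline Q$ with $\exp$. This is a smooth immersed disk with no corner.

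The components of $\C\setminus\iota(L)$ are of three kinds. There are infinitely many \emph{lenses}, the images of the components of $\{0<y<f(x)\}$, over which $u$ has degree $2$. There is one component $C$ over which $u$ has degree $1$, and its closure contains $\iota(L)$. Over the remaining components $u$ has degree $0$.

Suppose that $[u]=\sum_{k=1}^Nm_k[v_k]$ in $H_2(\C,\iota(L))$, with $m_k\geqslant1$ and with simple disks $v_k$ whose boundaries lie in $\iota(L)$. Then $\deg u=\sum m_k\deg v_k$ over each component, and each $\deg v_k$ is $0$ or $1$. So exactly one disk, say $v_1$, meets $C$, and $m_1=1$. For $k\geqslant2$, the connected open set $v_k(\D^\circ)$ misses $C$. It therefore misses $\iota(L)\subset\overline C$, and so it lies in a single component of $\C\setminus\iota(L)$. Hence $\sum m_k\deg v_k\leqslant1$ over all but finitely many lenses, a contradiction.

For $n\geqslant2$, take the product of $\iota$ with $(S^1)^{n-1}\subset\C^{n-1}$ and the disk $(u,1,\dots,1)$. The disks of a decomposition lie in $\C\times\{(1,\dots,1)\}$, so projecting to the first factor gives the same contradiction.
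\end{Ex}

\section{Simplicity of curves for generic data}\label{sec:generic}

In this section $n\geqslant2$ and $\iota$ is arbitrary. Let $\mathcal J$ be the space of compatible, or of tame, almost complex structures. It is a Baire space. We cover the structures which fail to be non-reflecting by countably many closed sets, and we escape from each of these by a small Hamiltonian isotopy.

\subsection{Curves with contact of infinite order}
Cover $L$ by finitely many open sets, the image of each being $\{y=0\}$ in a Darboux chart $B$ with coordinates $(x,y)\in\R^n\times\R^n$. We take these charts inside $\mathcal N$. We also allow the changes of coordinates $(x,y)\mapsto(Ax,(A^{\mathsf T})^{-1}y)$ with $A\in GL_n(\mathbb Q)$. This gives a countable family of charts.

Fix one of them, a compact set $K$ from a countable exhaustion of $B$, and integers $d,N\geqslant1$. For a smooth map $w:\D^\circ\to K$ of the variable $z=s+it$, put
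\[ h=x_1\circ w-x_1(w(0)),\qquad f=y_2\circ w,\qquad g=y_1\circ w. \]
Consider the conditions
\begin{equation}\label{eq:jet}
f,h=O(|z|^d),\qquad\partial_s^df(0)=0,\qquad|\partial_s^{d-1}\partial_tf(0)|\geqslant\tfrac1N,\qquad\partial_s^dh(0)\geqslant\tfrac1N .
\end{equation}
When they hold, $F(s,\sigma)=s^{-d}f(s+is\sigma)$ is smooth, with $F(0,0)=0$ and $\partial_\sigma F(0,0)\neq0$. So its zero set near the origin is a graph $\sigma=\sigma(s)$. Along this graph, $h(s+is\sigma(s))=s^da(s)$ with $a$ smooth and $a(0)>0$. Using $r=s\,a(s)^{1/d}$ as the parameter of $s+is\sigma(s)$, we obtain a smooth germ of path $\gamma$ with
\[ \gamma(0)=0,\qquad f(\gamma(r))=0,\qquad h(\gamma(r))=r^d . \]
On the closed set of jets defined by \eqref{eq:jet}, each Taylor coefficient of $\gamma$ is a continuous function of finitely many Taylor coefficients of $f$ and $h$.

Let $\F\subset\mathcal J$ be the set of those $J$ for which there is a $J$-holomorphic map $w:\D^\circ\to K$ such that $|dw|\leqslant N$, conditions \eqref{eq:jet} hold, and $g\circ\gamma$ vanishes to infinite order at $0$. By elliptic compactness \cite[Appendix B.4]{MS12}, the set $\F$ is closed. There are countably many such sets.

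\begin{lemma}\label{lem:cover}
If $J$ belongs to none of the sets $\F$, then $J$ is non-reflecting for $\iota$.
\end{lemma}

\begin{proof}
Suppose that $w$ is non-constant and $J$-holomorphic, and that $w^{-1}(\iota(L))$ is not discrete. After a change of variable and passage to a subsequence, there are non-zero points $z_\nu\to0$ with $z_\nu/|z_\nu|\to1$ such that $w(0)$ and the $w(z_\nu)$ lie in $\{y=0\}$ in one of our charts.

Put $j=J(w(0))$. By unique continuation \cite[Section 2.3]{MS12}, the Taylor series of $w$ is not constant. Its first non-constant term is $j$-holomorphic, so
\[ w(z)=w(0)+(s+jt)^de+O(|z|^{d+1}),\qquad e\neq0 . \]
Evaluating at $z_\nu$ gives $y(e)=0$. Since $\omega(e,je)>0$, both $x(e)$ and $y(je)$ are non-zero. For $A$ outside a proper algebraic subset of $GL_n(\R)$, the new coordinates satisfy $x_1(e)\neq0$ and $y_2(je)\neq0$. This is where $n\geqslant2$ is used. Choose such an $A$ rational, with its sign such that $x_1(e)>0$.

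After rescaling the domain, $w$ maps $\D^\circ$ into some $K$, and both $|dw|\leqslant N$ and \eqref{eq:jet} hold for large $N$. Write $z_\nu=s_\nu+is_\nu\sigma_\nu$. Then $(s_\nu,\sigma_\nu)\to0$ and $F(s_\nu,\sigma_\nu)=0$, so $z_\nu$ lies on $\gamma$ for large $\nu$. As $g(z_\nu)=0$, the zeros of $g\circ\gamma$ accumulate at $0$. So $g\circ\gamma$ vanishes there to infinite order, and $J\in\F$.
\end{proof}

\subsection{An oscillating perturbation}
Fix one of the sets $\F$, an integer $k\geqslant3$, and a function $\beta\in C_c^\infty(B)$ equal to $1$ near $K$. Let $\psi_\eps$ be the time-one map of
\[ H_\eps=\eps^{k+1}\beta\cos(x_1/\eps). \]
As $\eps\to0$, we have $H_\eps\to0$ in $C^k$, hence $\psi_\eps\to\mathrm{id}$ in $C^{k-1}$ and $\psi_\eps^*J\to J$ in $C^{k-2}$. For small $\eps$, the restriction of $\psi_\eps$ to $K$ adds $\pm\eps^k\sin(x_1/\eps)$ to $y_1$ and fixes the other coordinates.

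\begin{prop}\label{prop:escape}
For every $J\in\mathcal J$, we have $\psi_\eps^*J\notin\F$ for all small $\eps>0$.
\end{prop}

\begin{proof}
Otherwise, along a sequence $\eps\to0$, there are maps $w_\eps$ showing that $\psi_\eps^*J\in\F$. The maps $\tilde w_\eps=\psi_\eps\circ w_\eps$ are holomorphic for the fixed structure $J$. They take values in a fixed compact subset of $B$ and have bounded gradient. By elliptic estimates, each of their derivatives at $0$ is bounded independently of $\eps$.

The functions $f$ and $h$ are the same for $w_\eps$ and $\tilde w_\eps$. So each Taylor coefficient of the associated path $\gamma_\eps$ is bounded, and hence so is each Taylor coefficient of $y_1\circ\tilde w_\eps\circ\gamma_\eps$. On the other hand, with $\xi_\eps=x_1(w_\eps(0))$,
\[ y_1\circ\tilde w_\eps\circ\gamma_\eps(r)=y_1\circ w_\eps\circ\gamma_\eps(r)\pm\eps^k\sin\Big(\frac{\xi_\eps+r^d}{\eps}\Big). \]
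The first term on the right vanishes to infinite order. The coefficient of $r^{md}$ is therefore
\[ \pm\frac{\eps^{k-m}}{m!}\,\sin^{(m)}(\xi_\eps/\eps). \]
The squares of two consecutive derivatives of the sine add up to $1$. So the coefficients for $m=k+1$ and $m=k+2$ cannot both remain bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Pulling back by $\psi_\eps$ preserves $\mathcal J$. Since $k$ is arbitrary, Proposition \ref{prop:escape} shows that each closed set $\F$ has empty interior. With Lemma \ref{lem:cover}, this proves (i).

For (ii), note that $J$ is non-reflecting for $\psi_H\circ\iota$ if and only if $\psi_H^*J$ is non-reflecting for $\iota$. The set of $H$ with $\psi_H^*J\in\F$ is closed in the Fr\'echet space of Hamiltonians supported in $[0,1]\times\mathcal N$. The map $\psi_H\circ\psi_\eps$ is generated by $H+H_\eps\circ(\psi_H^t)^{-1}$, which belongs to this space and tends to $H$ in $C^k$. By Proposition \ref{prop:escape}, applied to $\psi_H^*J$, this Hamiltonian lies outside the closed set for small $\eps$. So the closed set has empty interior, and Lemma \ref{lem:cover} concludes.
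\end{proof}

\subsection{Proof of Corollary \ref{cor:cover}}
We use the notation of Section \ref{sec:frame}. The set $G\cap X$ lies in $v^{-1}(\iota(L))\cap X$, which is discrete because $J$ is non-reflecting. But $G\cap X$ is open in $G$, and $G$ has no isolated point. Hence $G\cap X$ is empty, and $X$ is the only component of $\hX\setminus G$.

Let $\phi:S'\to\hX$ be given by Proposition \ref{prop:extension}, and put $u'=v\circ\phi$. The map $\phi^{-1}\circ q:S^\circ\to(S')^\circ$ is proper and holomorphic. By Schwarz reflection it extends to a branched cover $p:S\to S'$ which is unbranched along the boundary, and $u=u'\circ p$.

If $S$ is a disk, so is $S'$, by Theorem \ref{thm:main}(ii). If $u$ is a curve with corners on $\iota$, the images under $p$ of its boundary arcs show that $u'$ is one too. \qed

\end{document}
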